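\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\mse}{\mathrm{MSE}}
\newcommand{\rss}{\mathrm{RSS}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\score}{\mathrm{score}}

\title{A Simple Proof for Multidimensional Segmented Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of estimating, from $n$ noisy values, a function that is linear on each of $k$ unknown rectangles in a fixed number $d'$ of coordinates. The main theorem of Diakonikolas, Li and Voloshinov asserts that a nearly-linear time algorithm achieves mean squared error $\widetilde O(kd/n+\sqrt{k/n})$ with $O(k\log^{d'+1}n)$ pieces. We prove this guarantee for every $d'$, and remove the term $\sqrt{k/n}$, using one averaging step and one tail bound. Our estimator is a decision list of rectangles, and differs from their merging estimator. A change is unavoidable, since we show that the stated bound is false for the merging estimator when $d'\ge2$. We also give a short analysis of the merging estimator under the geometric property that the original proof relies on, which always holds when $d'=1$.
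\end{abstract}

\section{Introduction}

In fixed design \emph{regression}, one observes labels
\begin{equation}\label{model}
y_i=f(\x^{(i)})+\eps_i,\qquad i=1,\dots,n,
\end{equation}
at known points $\x^{(i)}\in\R^d$, with independent sub-Gaussian noise of variance proxy $\sigma^2$. The task is to estimate $f$ at these points in mean squared error (MSE). In \emph{multidimensional segmented} regression, $f$ is linear on each of $k$ unknown rectangles, which depend on $d'=O(1)$ known coordinates. Least squares would suffice if the rectangles were given, so the difficulty lies in searching for them quickly.

For $d'=1$, Acharya, Diakonikolas, Li and Schmidt~\cite{ADLS16} gave a nearly-linear time algorithm based on greedy merging. Diakonikolas, Li and Voloshinov~\cite{DLV20} extended that algorithm to every fixed $d'$. Their main result \cite[Theorem 3.3]{DLV20} states that its output $\hat f$ has $k''=O(k\log^{d'+1}n)$ pieces and, with probability $1-\delta$, satisfies
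\begin{equation}\label{target}
\mse(\hat f)=O\bigg(\frac{\sigma^2k''(r+\log(n/\delta))}{n}+\frac{\sigma\sqrt{k'}\log(n/\delta)}{\sqrt n}\bigg),
\end{equation}
where $k'=O(k\log^{d'}n)$ and $r$ is the rank of the feature matrix.

The other closely related results concern piecewise polynomials on a lattice. Dyadic CART~\cite{Don97,CG21} is fast, but it competes only with recursive partitions, and in three dimensions a recursive refinement of $k$ rectangles can need $\Omega(k^{4/3})$ cells~\cite{HS03}. Chatterjee and Goswami~\cite{CG22} handle arbitrary rectangular partitions in nearly-linear time by aggregating online learners, one for each dyadic rectangle. Their error bound grows with $\|f\|_\infty^2$, so it does not give~\eqref{target}.

\subsection{Our Results}

Our main contribution is a short, self-contained proof of the guarantee~\eqref{target}, for arbitrary design points, rectangles and coefficients.

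\begin{theorem}[Informal, see Theorem~\ref{main}]
Fix $d'$, and let $f$ be $k$-piecewise linear. With high probability, \textsc{GreedyOverwrite} stops in time $\widetilde O(nd^2)$ and returns a function $\hat f$ with $k''=O(k\log^{d'+1}n)$ linear pieces such that
\[
\mse(\hat f)=O\bigg(\frac{\sigma^2k''(r+\log n)}{n}\bigg).
\]
\end{theorem}

Three remarks relate this to the original theorem. First, Theorem~\ref{main} gives~\eqref{target} for every $\delta$, with the same powers of $\log n$ and without the second term. The algorithm takes the same parameters, $k$ and $\sigma$.

Second, the theorem cannot be proved for the original estimator when $d'\ge2$. Theorem~\ref{counter} gives a function with two pieces and values in $\{0,1\}$ on which merging always has MSE $\Omega(1/\log^{d'+1}n)$. The gap is in \cite[Lemma 2.3]{DLV20}. That lemma cuts a rectangle into products of dyadic intervals of \emph{different} lengths, but only products of intervals of \emph{equal} length are nodes of the algorithm's tree. When the lemma's conclusion does hold for that tree, and always when $d'=1$, Theorem~\ref{merge} gives a short proof for merging itself, with the dependence on $\sigma$ corrected.

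Third, the new estimator has two costs. Its pieces are rectangles with other rectangles removed, so we do not obtain a partition into $k''$ rectangles. Its running time is $O(nd^2\log^{d'}n+n\log^{2d'+1}n)$. This meets the $\widetilde O(nd^2)$ of \cite[Theorem 1.1]{DLV20}, but has more logarithmic factors than the $O(nd^2\log n)$ stated there for merging.

\subsection{Our Techniques}

The proof in~\cite{DLV20}, which builds on~\cite{ADLS16}, bounds the error locally. It sorts the output rectangles into three classes, and compares each rectangle on which $f$ is not linear with its competitors at the time it was merged. This needs the noise energy to concentrate on every rectangle, which is the source of the term $\sqrt{k/n}$.

We let rectangles overlap, with a later fit overwriting an earlier one, and we track only the total squared residual. Overwriting is possible whatever has been done before. The true partition splits into $S=O(\log^{d'}n)$ batches of dyadic rectangles, and writing all of them would bring the residual down to at most $\sum_i\eps_i^2$. Hence the best single batch removes a $1/S$ fraction of the excess. After $O(S\log n)$ batches we have a short list that fits the data almost as well as $f$ does, and a union bound over short lists finishes the proof. No classification of the output pieces, comparison between them, or Bernstein inequality is needed.

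The ingredients are known. Dyadic rectangles of all shapes are used in~\cite{Don97,CG21,CG22}, and the grid of ranks in~\cite{DLV20}. Overwriting is the update of \textsc{Prepend}, due to Tosh and Hsu~\cite{TH22}, and of \textsc{ListUpdate}, due to Globus-Harris, Kearns and Roth~\cite{GKR22}. A version that picks the largest total decrease in loss appears in~\cite{ZHB26}. The averaging step is the one used for greedy set cover~\cite{Joh74}. What we add is their combination for this problem, with batching by shape for speed, and an initialization that makes the length of the list independent of the size of $f$.

\section{Preliminaries and Background}

\subsection{Formal Problem Statement}

Fix $n\ge2$ samples $\x^{(1)},\dots,\x^{(n)}\in[0,1]^{d'}\times\R^{d-d'}$, not necessarily distinct, and a known kernel $\kappa:\R^d\to\R^m$. The introduction takes $\kappa$ to be the identity. A \emph{linear function} is a map $\x\mapsto\langle\theta,\kappa(\x)\rangle$, and $r$ is the rank of the matrix $\kappa(\X)$ with rows $\kappa(\x^{(i)})$.

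\begin{definition}
A function is \emph{$k$-piecewise linear} if $[0,1]^{d'}$ has a partition into $k$ products of intervals such that, for each part, the function is linear on the points whose first $d'$ coordinates lie in that part.
\end{definition}

We observe~\eqref{model} for a $k$-piecewise linear $f$. The $\eps_i$ are independent, and $\E e^{\lambda\eps_i}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\R$, where $\sigma>0$. Write $\y,\beps\in\R^n$ for the labels and the noise, and $\g$ for the vector of values of a function $g$ on the samples. Thus $\mse(g)=\|\g-\f\|^2/n$. Implicit constants depend only on $d'$.

For a set $R$, we write $i\in R$ if $\x^{(i)}\in R$, and $|R|$ for the number of such $i$. The vector $\beps_R$ is the restriction of $\beps$ to these indices. Let $\hat f_R$ be a least squares linear fit to the samples in $R$, and let $\rss(R)=\sum_{i\in R}(y_i-\hat f_R(\x^{(i)}))^2$. Call $R$ \emph{flat} if $f$ agrees with one linear function on these samples. That function competes in the least squares problem, so
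\begin{equation}\label{flat}
\rss(R)\le\|\beps_R\|^2\qquad\text{for every flat }R.
\end{equation}

\subsection{Dyadic Structure}

Let $\ell=\lceil\log_2n\rceil$. For $j\le d'$, the $j$th \emph{rank} of a point $\x$ is the number of samples with $x^{(i)}_j<x_j$, capped at $n-1$. A \emph{dyadic interval} is a set $\{a2^b,\dots,(a+1)2^b-1\}\subseteq\{0,\dots,2^\ell-1\}$ with integers $a,b\ge0$. A \emph{dyadic rectangle} is a product of $d'$ dyadic intervals, and it contains $\x$ if it contains the vector of ranks of $\x$. We discard those that contain no sample.

The \emph{shape} of a dyadic rectangle is its tuple of side lengths. There are $S=(\ell+1)^{d'}$ shapes. The rectangles of any one shape partition the samples, so there are at most $nS$ dyadic rectangles. A \emph{layer} is a set, possibly empty, of at most $2^{d'}k$ dyadic rectangles of one shape.

\begin{lemma}\label{layers}
There are $S$ layers whose rectangles are flat and together partition the samples.
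\end{lemma}

\begin{proof}
The samples in one piece of $f$ are those whose ranks lie in a certain product of integer intervals. Partition each of these intervals into its maximal dyadic subintervals. No length occurs three times, since the parent of the middle one would then also be a subinterval. Taking products splits the piece into flat dyadic rectangles, at most $2^{d'}$ of each shape. Do this for all $k$ pieces and group the rectangles by shape.
\end{proof}

\subsection{Mathematical Preliminaries}

The main theorem needs one standard fact about the noise. Part (a) uses the Gaussian averaging argument of~\cite{HKZ12}, and part (b) is the usual basic inequality of least squares.

\begin{lemma}\label{noise}
Let $V\subseteq\R^n$ be a fixed subspace of dimension at most $p$, with orthogonal projection $P$, and let $t>0$. Each of the following holds with probability at least $1-e^{-t}$.
\begin{enumerate}
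\item[(a)] $\|P\beps\|^2\le\sigma^2(2p+4t)$.
\item[(b)] Every $\g\in V$ satisfies $\|\g-\f\|^2\le2\big(\|\y-\g\|^2-\|\beps\|^2\big)+8\sigma^2(p+1+2t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an independent standard Gaussian vector $\mathbf z$,
\[
\E\, e^{\|P\beps\|^2/(4\sigma^2)}=\E\, e^{\langle P\mathbf z,\beps\rangle/(\sqrt2\sigma)}\le\E\, e^{\|P\mathbf z\|^2/4}\le2^{p/2},
\]
and Markov's inequality gives (a). For (b), let $P'$ project onto $V+\R\f$. Then
\[
\|\y-\g\|^2-\|\beps\|^2=\|\g-\f\|^2-2\langle P'\beps,\g-\f\rangle\ge\tfrac12\|\g-\f\|^2-2\|P'\beps\|^2,
\]
and we apply (a) to $P'$.
\end{proof}

\section{Greedy Overwriting Algorithm}

Algorithm~\ref{alg} builds a list of dyadic rectangles. At a point $\x$, the list predicts $\hat f_R(\x)$, where $R$ is its \emph{last} rectangle containing $\x$. It predicts $0$ if there is no such rectangle. The \emph{piece} of $R$ is thus $R$ minus all later rectangles.

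Each sample has a cost $c_i$, which is its squared residual if the list covers it, and a penalty $B$ otherwise. Each round appends the layer that lowers the total cost the most. A \emph{pass} consists of $T=\lceil S\ln(2n^2)\rceil$ rounds. In the unlikely event that a pass leaves a sample uncovered, we double $B$ and start again.

\begin{algorithm}[ht]
\DontPrintSemicolon
\textsc{GreedyOverwrite}$(\X,\y,k,\sigma)$\;
Compute $\hat f_R$ and its residuals for every dyadic rectangle $R$\;
\For{$B=16n\sigma^2,\ 32n\sigma^2,\ 64n\sigma^2,\dots$}{
  Start with an empty list, and set $c_i=B$ for all $i$\;
  \For{$T$ rounds}{
    Find a layer $L$ maximizing $\gain(L)=\sum_{R\in L}\big(\sum_{i\in R}c_i-\rss(R)\big)$\;
    Append each $R\in L$ to the list, and set $c_i=(y_i-\hat f_R(\x^{(i)}))^2$ for $i\in R$\;
  }
  \lIf{the list covers every sample}{\Return its prediction function $\hat f$}
}
\caption{Segmented regression by greedy overwriting}\label{alg}
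\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg}}

As in~\cite{DLV20}, we charge $O(|R|m^2)$ time for a least squares fit on $R$.

\begin{lemma}\label{time}
The initial fits take time $O(nm^2\log^{d'}n)$. Each pass takes time $O(n\log^{2d'+1}n)$ and lists at most $k'':=2^{d'}kT=O(k\log^{d'+1}n)$ rectangles.
\end{lemma}

\begin{proof}
Compute the ranks by sorting. For each of the $S$ shapes, grouping the samples by radix sort and fitting the groups takes time $O(nm^2)$. The best layer of a given shape consists of the rectangles with the largest positive gains, up to $2^{d'}k$ of them. Linear-time selection finds it in time $O(n)$. So a round takes time $O(nS)$ and appends at most $2^{d'}k$ rectangles.
\end{proof}

The next lemma is the core of the argument. It holds for every value of the noise.

\begin{lemma}\label{progress}
Each pass ends with $\sum_ic_i\le\|\beps\|^2+B/(2n)$. If $B>2\|\beps\|^2$, the pass covers every sample.
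\end{lemma}

\begin{proof}
Let $\Phi=\sum_ic_i-\|\beps\|^2$. In any round, the gains of the $S$ layers of Lemma~\ref{layers} add up to at least $\Phi$, by~\eqref{flat}. So the chosen layer has gain at least $\Phi/S$. Its rectangles are disjoint, so the new value of $\Phi$ is $\Phi-\gain(L)\le(1-1/S)\Phi$, whatever the sign of $\Phi$. Initially $\Phi\le nB$, and hence finally $\Phi\le e^{-T/S}nB\le B/(2n)$. If sample $i$ is still uncovered, then $B=c_i\le\|\beps\|^2+B/2$, that is, $B\le2\|\beps\|^2$.
\end{proof}

\begin{theorem}\label{main}
Algorithm~\ref{alg} returns a function $\hat f$ given by a list of at most $k''=O(k\log^{d'+1}n)$ rectangles with linear fits. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\mse(\hat f)=O\bigg(\frac{\sigma^2\big(k''(r+\log n)+\log(1/\delta)\big)}{n}\bigg),
\]
which implies~\eqref{target}. With probability at least $1-e^{-n}$, the algorithm makes only one pass.
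\end{theorem}

\begin{proof}
By Lemma~\ref{progress}, the algorithm stops with $B\le\max\{16n\sigma^2,4\|\beps\|^2\}$. Every cost is then a squared residual, so
\[
\|\y-\hat\f\|^2-\|\beps\|^2\le B/(2n).
\]
Lemma~\ref{noise}(a) with $V=\R^n$ gives $B\le16\sigma^2(n+\ln(2/\delta))$ with probability at least $1-\delta/2$.

At most $(nS+1)^{k''}$ lists of at most $k''$ dyadic rectangles cover the samples. For each such list, the vectors that are linear on each of its pieces form a fixed subspace of $\R^n$ of dimension at most $k''r$. One of these subspaces contains $\hat\f$. Apply Lemma~\ref{noise}(b) to all of them, with $t=k''\ln(nS+1)+\ln(2/\delta)$. By a union bound, with probability at least $1-\delta$ in total,
\[
\|\hat\f-\f\|^2\le B/n+8\sigma^2(k''r+1+2t)=O\big(\sigma^2(k''(r+\log n)+\log(1/\delta))\big).
\]

Finally, Lemma~\ref{noise}(a) with $V=\R^n$ and $t=n$ gives $\|\beps\|^2\le6n\sigma^2$ with probability at least $1-e^{-n}$. In that case the first pass covers every sample.
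\end{proof}

To make the running time worst-case, stop after the first pass. This adds at most $e^{-n}$ to the failure probability.

\section{Greedy Merging Revisited}

This section, which is not needed for Theorem~\ref{main}, treats the original estimator. Call a dyadic rectangle a \emph{cube} if its sides have equal length. The cubes form a tree of depth $\ell$ in which each node has at most $2^{d'}$ children. Assume, as in~\cite{DLV20}, that the $\eps_i$ have a common variance $s^2$, and put $\score(R)=\rss(R)-s^2|R|$.

The merging algorithm has an integer parameter $k'\ge1$, set to $k\log^{d'}n$ in~\cite{DLV20}, and it starts from the whole tree. A \emph{candidate} is an internal node whose children are all leaves, so distinct candidates are disjoint. While there are more than $2k'$ candidates, the algorithm keeps the $2k'$ of highest score and turns the others into leaves. It then outputs $\hat f_R$ on each leaf $R$.\footnote{We make two small corrections to the pseudocode of~\cite{DLV20}. Its loop also runs when there are exactly $2k'$ candidates, but then changes nothing and never ends. Its score has $\sigma^2$ in place of $s^2$, and its proof treats the two as equal. Theorem~\ref{counter} does not depend on the score.} At the end, every internal node lies on the path from the root to one of at most $2k'$ candidates. Hence there are at most $2^{d'+1}k'\ell$ leaves.

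The original proof relies on the following property.
\begin{equation}\tag{H}\label{H}
\text{Any family of disjoint cubes has at most $k'$ members that are not flat.}
\end{equation}
This holds if at most $k'$ flat cubes partition the samples, as \cite[Lemma 2.3]{DLV20} asserts, because a cube that is not flat must contain one of them. It also holds whenever $d'=1$ and $k'\ge k$, because an interval that is not flat straddles one of the $k-1$ breakpoints.

The next proof keeps the idea, from~\cite{ADLS16,DLV20}, of comparing a merged cube with those that were kept. A single comparison suffices, and \eqref{flat} replaces the estimates on the kept cubes.

\begin{theorem}\label{merge}
Assume~\eqref{H}, and let $\delta\in(0,1)$. With probability at least $1-\delta$, the merging estimator satisfies
\[
\mse(\hat f)=O\bigg(\frac{\sigma^2k'\log n\,(r+\log(n/\delta))}{n}+\frac{\sigma^2\sqrt{k'}\log(n/\delta)}{\sqrt n}\bigg).
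\]
\end{theorem}

This is~\eqref{target} with $\sigma^2$ in the second term, as the units of MSE require. The factor is $\sigma^2$ in \cite[Lemma 2.4]{DLV20} too, and one $\sigma$ is dropped where that lemma is applied.

\begin{proof}
Bernstein's inequality \cite[Theorem 2.8.1]{Ver18}, applied to the sub-exponential variables $\eps_i^2-s^2$, gives an absolute constant $C$ such that, for any fixed $R$ and $t\ge1$,
\[
\Pr\Big[\big|\|\beps_R\|^2-s^2|R|\big|>C\sigma^2t\sqrt{|R|}\Big]\le2e^{-t}.
\]
Put $t=\ln(3nS/\delta)$, $\alpha=8\sigma^2(r+1+2t)$, $\beta=C\sigma^2t$ and $\Delta(R)=\rss(R)-\|\beps_R\|^2$. Apply this inequality and Lemma~\ref{noise}(b) to the samples in each cube. With probability at least $1-\delta$, every cube $R$ satisfies
\[
\sum_{i\in R}\big(\hat f_R(\x^{(i)})-f(\x^{(i)})\big)^2\le2\Delta(R)+\alpha,
\qquad|\score(R)-\Delta(R)|\le\beta\sqrt{|R|}.
\]

Flat cubes have $\Delta\le0$ by~\eqref{flat}. The initial leaves are flat, since the samples in each share their first $d'$ coordinates. So a final leaf $R$ that is not flat became a leaf in a round that kept $2k'$ disjoint candidates with scores at least $\score(R)$. By~\eqref{H}, at least $k'$ of these are flat, and the smallest flat one, $Q$, has $|Q|\le n/k'$. Therefore
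\[
\Delta(R)\le\score(Q)+\beta\sqrt{|R|}\le\beta\big(\sqrt{n/k'}+\sqrt{|R|}\big).
\]
By~\eqref{H} there are at most $k'$ such leaves, so by Cauchy--Schwarz their values of $\Delta$ sum to at most $2\beta\sqrt{k'n}$. Summing over all leaves gives $n\cdot\mse(\hat f)\le2^{d'+1}k'\ell\alpha+4\beta\sqrt{k'n}$.
\end{proof}

For $d'\ge2$, property~\eqref{H} can fail badly. The reason is the known fact that the number of cubes needed to tile a rectangle typically grows with its surface area~\cite{FJM97}. The error bound then fails as well.

\begin{theorem}\label{counter}
Let $d'\ge2$ and $d=d'+1$, let $\kappa$ be the identity, and let $n\ge4$ be a power of $4$. There are $n$ samples and a $2$-piecewise linear $f$, with values in $\{0,1\}$ on the samples, with the following property. If $g$ is linear on each of at most $K$ cubes that partition the samples, then
\[
\mse(g)\ge\frac1{36}\Big(\frac1K-\frac5{\sqrt n}\Big).
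\]
\end{theorem}

\begin{proof}
Let $q=\sqrt n$ and $w=\lceil q/3\rceil$. For each column $a$ and row $b$ in $\{0,\dots,q-1\}$, take the sample
\[
\Big(\frac{qa+b}{n},\ \frac{qb+a}{n},\ \dots,\ \frac{qb+a}{n},\ 1\Big).
\]
Its ranks are the numerators. Hence the samples in any cube form an $h\times h$ block of pairs $(a,b)$, whose columns are $jh\le a<(j+1)h$ for some integer $j$ and some power of two $h\le q$. Linear functions are affine in $(a,b)$. Let $f(\x)=x_d$ if $x_1<w/q$, and $f(\x)=0$ otherwise. On the samples, $f$ is $1$ if $a<w$ and $0$ otherwise.

Consider a block of the partition that meets column $w-1$. Then $jh\le q/3<(j+1)h$. Since $3$ does not divide $q/h$, the difference $q/3-jh$ is $h/3$ or $2h/3$. So the block has at least $\lfloor h/3\rfloor$ columns on each side of the jump. Put $u=\lfloor h/6\rfloor$. Each row of the block contains the $u$ disjoint triples of columns $(a-2u,a-u,a)$ with $w\le a<w+u$. On each triple, $f$ takes the values $(1,1,0)$, while $g$ has second difference zero. The three errors therefore satisfy $|e_1-2e_2+e_3|=1$, which forces $e_1^2+e_2^2+e_3^2\ge1/6$.

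The squared error on this block is thus at least $hu/6\ge(h^2-5h)/36$. At most $K$ blocks meet column $w-1$, and their sides sum to $q$. By Cauchy--Schwarz, $n\cdot\mse(g)\ge(q^2/K-5q)/36$.
\end{proof}

On this instance, merging returns $K=O(\log^{d'+1}n)$ cubes, so its MSE is $\Omega(1/\log^{d'+1}n)$ for large $n$, whatever the noise. For standard Gaussian noise and $\delta=1/2$, the right side of~\eqref{target} is $\widetilde O(n^{-1/2})$. Hence \eqref{target} fails for the merging estimator in every dimension $d'\ge2$, while Theorem~\ref{main} achieves it in all of them.

\end{document}
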